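# A triangular spin and charge crystal in the D3-D7' model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The D3-D7' model forms stripes at high charge density, but it has not been known whether they survive when both spatial directions may be modulated. We answer this near the zero-field critical point by bounding the Landau coefficients of the full probe-brane action. At zero magnetic field, stripes are preferred to all weakly modulated two-dimensional lattices. In a small nonzero field, the homogeneous state instead freezes into a triangular crystal through a first-order transition, and stripes take over only after a second one. The stripes themselves bifurcate continuously and are initially unstable.

## 1 Introduction

An isotropic system that becomes unstable at nonzero momentum has a whole circle of soft modes. Linear analysis fixes the wavelength of the new phase but leaves its shape open. In magnetic films, for example, a perpendicular field turns stripes into a triangular lattice of bubbles [1].

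Holographic matter often has such instabilities, driven by Chern-Simons or axion couplings [2, 3]. Their two-dimensional end points have been found numerically in Einstein-Maxwell-scalar models. Withers constructed checkerboards [4], and Donos and Gauntlett found a triangular lattice to be preferred at a fixed nonzero magnetic field [5]. Triangular vortex lattices also arise in holographic Yang-Mills theory [6].

The D3-D7' model [7] is a string construction of strongly coupled fermions in 2+1 dimensions, with no adjustable bulk potentials. Its instability was found in [8] and followed to nonzero magnetic field $b$ in [9]. Jokela, Järvinen and Lippert [10] constructed the resulting spin and charge density wave, assuming dependence on one boundary coordinate. They reported a first-order transition to stripes at $b\neq0$, ending in a critical point at $b=0$. They left open whether the stripes are the ground state or are unstable toward a lattice. Later work on this model [11] also assumes stripes.

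In this paper we remove that assumption and obtain the following results near the critical point.

1. At $b=0$, stripes have lower free energy than every two-dimensional periodic pattern.
2. At small $b\ne0$, the first modulated phase is a triangular crystal. It appears at a first-order transition, before the linear instability.
3. At small $b$ the stripe branch is continuous, in contrast to the phase diagram of [10]. It begins as a saddle point, unstable to modes with momentum along the stripes.
4. Stripes overtake the crystal only at a second first-order line.

The Landau theory of stripes and hexagons is classical [1, 12]. What is new is the determination of the signs of its coefficients for this brane action, by a min-max estimate that avoids solving the second-order equations.

The comparison is among weakly modulated states. We take the location of the zero-field instability from [8, 10]. The last step evaluates explicit functions of one variable by hand, and these evaluations are tabulated in the appendix.

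Section 2 reviews the model, and Section 3 derives the bounds. Section 4 gives the phase structure, and Section 5 discusses open questions. Appendix A controls the radial profiles.

## 2 Review of the D3-D7' model

We set the AdS and horizon radii to one, so our variables are the hatted ones of [10]. The background is

$$ds^2=r^2(-h\,dt^2+dx^2+dy^2+dz^2)+\frac{dr^2}{r^2h}+d\Omega_5^2,\qquad h=1-u^4,\quad u=\frac1r .$$

The D7-brane spans $t,x,y,r$ and wraps $S^2\times S^2\subset S^5$, with radii $\cos\psi$ and $\sin\psi$. As in [10], the internal fluxes are $f_1=f_2=1/\sqrt2$ and the fermions are massless. With $\chi=\psi-\pi/4$, the two functions in the action are

$$G=\tfrac94-\tfrac14\sin^24\chi,\qquad c=\chi+\tfrac14\sin4\chi .$$

Let $\chi$, $z$ and $a_\mu$ be static functions of $x,y,r$. Using $\hat\partial=(\partial_x/r,\ \partial_y/r,\ \sqrt h\,r\partial_r)$, define

$$n=\hat\partial\chi,\quad m=r\hat\partial z,\quad e=\frac{\hat\partial a_0}{r\sqrt h},\quad B=\Big(\sqrt hF_{yr},\ \sqrt hF_{rx},\ \frac{F_{xy}}{r^2}\Big).$$

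Eliminating the time row of the Dirac-Born-Infeld determinant leaves the symmetric matrix $H=1+nn^T+mm^T-ee^T$ plus the antisymmetric matrix dual to $B$. Up to a positive constant, the grand potential density is therefore

$$\Omega=\int_1^\infty dr\,r^2\langle\ell\rangle,\qquad \ell=\sqrt G\sqrt{\det H+B\cdot HB}+\sigma m_3-2c\;e\cdot B . \tag{1}$$

Here $\sigma=\sqrt h/2$, and brackets denote the average over $x,y$. We use the gauge in which the four-form vanishes at the horizon. For $y$-independent fields, (1) gives the equations of motion of [10].

At the boundary $\chi=O(u^2)$, $z=0$, $a_0=\mu$ and $F_{xy}=b$. At the horizon all fields are regular and $a_0=0$. Gauss's law is imposed by maximizing over $a_0$, and $\Omega$ is minimized over the other fields.

At $b=0$ the homogeneous solution with charge density $d$ has $\chi=B=0$ and

$$e_3=\frac\rho w,\quad m_3=-\frac\sigma w,\quad \rho=du^2,\quad w^2=2+(d^2+\tfrac14)u^4,\quad \mu=d\int_0^1\frac{du}{w}.$$

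The published result we use is the following [8, 10]. This solution first becomes unstable at $\mu_c=2.66$, where $d_c\simeq5.5$. The zero modes lie on the single circle $|\mathbf k|=k_c=2.82$, and all other modes are stable there. To allow for rounding, we assume only that the critical values obey

$$5.48\le d\le5.52,\qquad 2.81\le k\le2.83 . \tag{2}$$

## 3 Solution by amplitude expansion

### 3.1 Odd and even fields

The functional (1) is invariant under $(\chi,B)\to-(\chi,B)$. We call these fields odd, and $z,a_0$ even. Introduce

$$p=(n_1,\ n_2,\ \tfrac23wn_3),\qquad q=(\tfrac23wB_1,\ \tfrac23wB_2,\ B_3).$$

With the even fields at their background values,

$$\det H+B\cdot HB=\frac{9}{4w^2}\big[1+p^2+q^2+(p\cdot q)^2\big].$$

The quadratic and quartic terms of $\ell$ are then

$$w\ell_2=\tfrac98(p^2+q^2)-2\chi^2-4\rho\chi q_3, \tag{3}$$

$$w\ell_4=\tfrac{88}{9}\chi^4-\chi^2(p^2+q^2)-\tfrac9{32}(p^2+q^2)^2+\tfrac98(p\cdot q)^2+\tfrac{16}3\rho\chi^3q_3 . \tag{4}$$

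Now vary the even fields, absorbing a factor $3/(2w)$ into the in-plane components of $\delta m$ and $\delta e$. To the order needed,

$$\ell_{\rm even}=\sigma Y\cdot\delta m+K\cdot\delta e+\frac w2\Big[\delta m^2-\delta e^2-\tfrac49(\sigma\,\delta m+\rho\,\delta e)^2\Big], \tag{5}$$

with sources

$$Y_i=p_3p_i-q_3q_i-\delta_{i3}\big[\tfrac12(p^2-q^2)-\tfrac89\chi^2\big],\qquad K=\rho Y-4\chi q . \tag{6}$$

Expression (5) is strictly convex in $\delta m$ and strictly concave in $\delta e$. Its integrated saddle value $X$ is a quadratic form in the sources.

Setting $\delta e=0$ and minimizing pointwise over $\delta m$ can only lower $X$. Setting $\delta m=0$ and maximizing pointwise over $\delta e$ can only raise it. Hence

$$-\int_0^1\frac{du}{wu^4}\,\zeta\langle Y^2\rangle\ \le\ X\ \le\ \int_0^1\frac{du}{wu^4}\,\xi\langle K^2\rangle, \tag{7}$$

$$\zeta=\frac{9h}{8(9-h)},\qquad \xi=\frac{9}{2(9+4\rho^2)} .$$

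These bounds hold separately for each Fourier component of the sources.

As a check, take a homogeneous $\chi$ near the boundary, where the lower bound is attained. With $\dot\chi=u\partial_u\chi$, we find

$$w\ell_2+w\ell_4-\zeta Y^2=\dot\chi^2-2\chi^2+\tfrac{29}3\chi^4-\chi^2\dot\chi^2-\tfrac14\dot\chi^4 .$$

Its equation of motion gives $\chi=m_\psi u+\frac{55}6m_\psi^3u^3+\dots$, in agreement with the boundary expansion in [10].

### 3.2 The critical modes

Let $-\nabla^2\Phi=k^2\Phi$ on the plane, and put $\mathbf t=\nabla\Phi/k$. The zero modes are

$$\chi=u\varphi(u)\Phi,\qquad (a_x,a_y)=a(u)\,(t_y,-t_x).$$

The linear response to a uniform field is $\chi=b\,u\varphi_0(u)$ with $F_{xy}=b$. From (3),

$$\begin{aligned}(\mathcal D+\tfrac94k^2)\,a&=4dk\,u\varphi,\\ (\mathcal D+\tfrac94k^2+M)\,\varphi&=4dk\,ua,\\ (\mathcal D+M)\,\varphi_0&=4d\,u,\end{aligned} \tag{8}$$

where $\mathcal D=-w\,\partial_u\,wh\,\partial_u$ and $M=4u^2(w^2-1)$. The three functions vanish at $u=0$ and are regular at $u=1$.

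With primes denoting $\partial_u$, define

$$\tau=ku,\quad \beta=\frac{kua}{\varphi},\quad \nu=\tfrac23w\sqrt h\,\frac{ua'}{\varphi},\quad s=\tfrac23w\sqrt h\,\frac{(u\varphi)'}{\varphi},$$

$$\beta_0=\frac u{\varphi_0},\qquad s_0=\tfrac23w\sqrt h\,\frac{(u\varphi_0)'}{\varphi_0}.$$

We write vectors as (in-plane, radial). The zero mode has $p=u\varphi\,(\tau\mathbf t,-s\Phi)$ and $q=u\varphi\,(-\nu\mathbf t,\beta\Phi)$. The uniform response has $p=bu\varphi_0\,(0,-s_0)$ and $q=bu\varphi_0\,(0,\beta_0)$.

On the zero mode, $w\ell_4=(u\varphi)^4[C_1\Phi^4+C_2\Phi^2\mathbf t^2+C_3\mathbf t^4]$, where

$$\begin{aligned}C_1&=\tfrac{88}9-\beta^2-s^2-\tfrac9{32}(\beta^2-s^2)^2+\tfrac{16}3\rho\beta,\\ C_2&=-(\tau^2+\nu^2)\big[1+\tfrac9{16}(\beta^2+s^2)\big]+\tfrac94\beta s\tau\nu,\\ C_3&=-\tfrac9{32}(\tau^2-\nu^2)^2 .\end{aligned}$$

The source $Y$ is $(u\varphi)^2(y_3\Phi\mathbf t,\ y_1\Phi^2+y_2\mathbf t^2)$, and $K$ has the same form with $y_i\to\kappa_i$:

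$$y_1=\tfrac12(s^2-\beta^2)+\tfrac89,\quad y_2=\tfrac12(\nu^2-\tau^2),\quad y_3=\beta\nu-s\tau,$$

$$\kappa_1=\rho y_1-4\beta,\quad \kappa_2=\rho y_2,\quad \kappa_3=\rho y_3+4\nu .$$

### 3.3 The Landau functional

Fix a lattice and write $\Phi=\sum_j\sqrt{2I_j}\cos(\mathbf k_j\cdot\mathbf x+\alpha_j)$, with one term for each pair $\pm\mathbf k_j$ on the critical circle. Let $I=\sum_jI_j$. Detuning a wave vector from the circle only adds a positive quadratic term.

We count $\Phi$ and $b$ as $O(\delta)$, and $\mu-\mu_c$ as $O(\delta^2)$. After the even fields are eliminated, the functional is even in the odd fields. Noncritical odd modes are thus sourced at $O(\delta^3)$ and contribute only at $O(\delta^6)$. Four vectors on a circle sum to zero only in opposite pairs. Relative to the homogeneous state at the same $\mu$ and $b$, we therefore have

$$\Delta\Omega=-\epsilon I+\Gamma b\langle\Phi^3\rangle+g_0\sum_jI_j^2+\sum_{i\ne j}g(\theta_{ij})I_iI_j+O(\delta^6). \tag{9}$$

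Here $\theta_{ij}$ is the angle between the wave vectors. The quadratic coefficient is $\epsilon=\lambda\,(\mu-\mu_s(b))$, where $\mu_s(b)=\mu_c+O(b^2)$ is the line of linear instability.

To find the sign of $\lambda$, raise $d$ by $\delta d$, which also raises $\mu$. The background shifts by $(\delta m_3,\delta e_3)=(\sigma\rho,\ w^2-\rho^2)\,u^2\delta d/w^3$. By (5), the change in $\langle\ell_2\rangle$ is

$$\frac{u^4\varphi^2}{w^3}\Big[\tfrac94\rho(y_1+y_2)-(9-h)\beta\Big]I\,\delta d .$$

The bracket is negative on the profiles enclosed in Appendix A, so $\lambda>0$.

**Quartic terms.** For two waves at angle $\theta$,

$$\langle\Phi^4\rangle=3\langle\Phi^2\mathbf t^2\rangle=\tfrac32(I_1^2+I_2^2)+6I_1I_2,$$

$$\langle\mathbf t^4\rangle=\tfrac32(I_1^2+I_2^2)+(2+4\cos^2\theta)I_1I_2 .$$

The Fourier amplitudes of $Y/(u\varphi)^2$ are, up to phases,

- $I\,(0,\ y_1+y_2)$ at zero momentum,
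- $I_j\,(y_3,\ y_1-y_2)$ at $2\mathbf k_j$,
- $2\sqrt{I_1I_2}\,\big(y_3\sqrt{(1\pm\cos\theta)/2},\ y_1\mp y_2\cos\theta\big)$ at $\mathbf k_1\pm\mathbf k_2$.

Call the total contributions of these three kinds to $X$ respectively $X_0I^2$, $X_2(I_1^2+I_2^2)$ and $2X_\theta I_1I_2$. Then

$$g_0=\int_0^1du\,\frac{\varphi^4}{w}\,\tfrac12(3C_1+C_2+3C_3)+X_0+X_2,$$

$$g(\theta)=\int_0^1du\,\frac{\varphi^4}{w}\big[3C_1+C_2+(1+2\cos^2\theta)C_3\big]+X_0+X_\theta .$$

In $g(\theta)-g_0$ the term $X_0$ cancels. We use $C_3\le0$, the lower bound in (7) for $X_\theta$, and the upper bound for $X_2$. In $g_0$ we use the lower bound for both $X_0$ and $X_2$. A single integral then controls all the couplings:

$$g_0\ge\Lambda,\qquad g(\theta)-g_0\ge\Lambda,\qquad \Lambda=\int_0^1du\,\frac{\varphi^4}{w}L_4, \tag{10}$$

$$L_4=\tfrac12(3C_1+C_2+3C_3)-\zeta(2y_1^2+2y_2^2+y_3^2)-\tfrac12\xi\big[(\kappa_1-\kappa_2)^2+\kappa_3^2\big].$$

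**Cubic term.** It suffices to take $\Phi=\sum_{j=1}^3\cos\mathbf k_j\cdot\mathbf x$ with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$. Then $\langle\Phi^2\rangle=\langle\mathbf t^2\rangle=\langle\Phi^3\rangle$. Projection on the critical circle sends $\Phi^2\to\Phi$, $\mathbf t^2\to\Phi/2$ and $\Phi\mathbf t\to\mathbf t/2$.

The projected sources (6) are $bJ_1+J_2$, with $J_1=u^2\varphi_0\varphi\,(\mathbf Y_1;\mathbf K_1)$ and $J_2=u^2\varphi^2(\mathbf Y_2;\mathbf K_2)$. Suppressing the factors $\mathbf t$ and $\Phi$,

$$\mathbf Y_1=(\beta_0\nu-s_0\tau,\ ss_0-\beta\beta_0+\tfrac{16}9),\qquad \mathbf K_1=\rho\mathbf Y_1+4(\nu,\ -\beta-\beta_0),$$

$$\mathbf Y_2=(\tfrac12y_3,\ y_1+\tfrac12y_2),\qquad \mathbf K_2=(\tfrac12\kappa_3,\ \kappa_1+\tfrac12\kappa_2).$$

The coefficient of $b$ in $X$ is $\frac12(X[J_1+J_2]-X[J_1-J_2])$. We bound the first term from below and the second from above using (7). Adding the part of (4) linear in $b$ gives

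$$\Gamma\ge\int_0^1du\,\frac{\varphi_0\varphi^3}{w}L_3, \tag{11}$$

$$\begin{aligned}L_3={}&\tfrac{352}9-2N-2N_0-\tfrac98NN_0+\tfrac94(\beta s+\tfrac12\tau\nu)(\beta_0s+\beta s_0)+\tfrac{16}3\rho(3\beta+\beta_0)\\&-\frac{\zeta\,|\vartheta\mathbf Y_1+\mathbf Y_2|^2+\xi\,|\vartheta\mathbf K_1-\mathbf K_2|^2}{2\vartheta}.\end{aligned}$$

Here $N=\beta^2+s^2+\frac12(\tau^2+\nu^2)$, $N_0=\beta\beta_0+ss_0$ and $\vartheta=\varphi_0/\varphi$.

Appendix A bounds the two integrals throughout the window (2). In the normalization $\varphi(0.7)=0.690$, the result is

$$\boxed{\ \Gamma>2,\qquad g_0>0.2,\qquad g(\theta)-g_0>0.2\quad(0<\theta<\pi).\ } \tag{12}$$

## 4 Results

### 4.1 Stripes without a magnetic field

At $b=0$, the functional (9) becomes

$$\Delta\Omega=-\epsilon I+g_0I^2+\sum_{i\ne j}\big[g(\theta_{ij})-g_0\big]I_iI_j .$$

By (12), the last sum is positive unless only one wave is present. For $\epsilon>0$ the minimum is therefore a stripe, with

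$$I=\frac{\epsilon}{2g_0},\qquad \Delta\Omega_{\rm stripe}=-\frac{\epsilon^2}{4g_0}. \tag{13}$$

Square, rhombic, triangular and all more complicated lattices have higher free energy. This justifies the ansatz of [10] near the critical point at zero field.

### 4.2 The crystal in a magnetic field

A single wave has $\langle\Phi^3\rangle=0$, so (13) also holds at small $b\neq0$. Since $g_0>0$, the stripe branch emerges continuously at $\mu_s(b)$. The first-order stripe transition reported in [10] at $\mu=4$ therefore cannot extend all the way to $b=0$.

The cubic term needs three wave vectors forming an equilateral triangle. Put $A_j=\sqrt{I_j}$, $g_1=g(\pi/3)$ and $C=3\sqrt2\,\Gamma|b|$. Optimizing the phases gives

$$\Delta\Omega=-\epsilon\sum_jA_j^2-CA_1A_2A_3+g_0\sum_jA_j^4+2g_1\sum_{i<j}A_i^2A_j^2 . \tag{14}$$

**Instability of the stripes.** Perturb the stripe $A_1^2=\epsilon/2g_0$ by $A_2=A_3=A$. The energy changes by $[4(g_1-g_0)A_1^2-CA_1]A^2$. The stripe is thus a saddle point for

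$$0<\epsilon<\epsilon_u=\frac{9g_0\,\Gamma^2b^2}{4(g_1-g_0)^2}. \tag{15}$$

For stripes along $y$, the unstable modes have momenta $(-k/2,\pm\sqrt3k/2)$. This is the transverse instability asked about in [10].

**The minima.** A stationary point of (14) cannot have exactly two nonzero amplitudes. If all three are nonzero, subtracting the stationarity equations gives

$$(A_1^2-A_2^2)\,\big[CA_3-4(g_1-g_0)A_1A_2\big]=0$$

and its permutations. Either all amplitudes are equal, or, after relabeling, $A_2=A_3\neq A_1=C/[4(g_1-g_0)]$.

The latter points are saddles. The second derivative along $(0,1,-1)$ has the sign of $A_1^2-A_2^2$, while the Hessian determinant in the plane $A_2=A_3$ has the opposite sign.

The only candidates are thus the homogeneous state, the stripe, and the triangular crystal with equal amplitudes. For the crystal,

$$\Delta\Omega=-\epsilon I-\sqrt{\tfrac23}\,\Gamma|b|\,I^{3/2}+g_\triangle I^2,\qquad g_\triangle=\frac{g_0+2g_1}3>g_0 . \tag{16}$$

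Its minimum first becomes negative at

$$\epsilon_1=-\frac{\Gamma^2b^2}{6g_\triangle}<0,\qquad\text{where}\quad I=\frac{\Gamma^2b^2}{6g_\triangle^2}. \tag{17}$$

The amplitude jumps by an amount proportional to $|b|$, and the mean charge density jumps by $\lambda I\propto b^2$. The transition is first order and occurs while the homogeneous state is still linearly stable.

Equating the minimum of (16) with (13) gives a quadratic equation for $\sqrt I$. Its root with $\epsilon>0$ gives

$$\epsilon_2=\Gamma^2b^2\,\frac{g_0(9g_\triangle-g_0)+\sqrt{g_0(3g_\triangle+g_0)^3}}{12\,g_\triangle(g_\triangle-g_0)^2}>\epsilon_u . \tag{18}$$

The crystal has lower free energy than both the homogeneous state and the stripes throughout $\epsilon_1<\epsilon<\epsilon_2$. There it is a nondegenerate minimum of (14), up to translations. It therefore persists as a solution of the full equations when the $O(\delta^6)$ terms are restored.

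The phase diagram near the critical point is

$$\text{homogeneous}\ \xrightarrow{\ \mu_1(b)\ }\ \text{triangular crystal}\ \xrightarrow{\ \mu_2(b)\ }\ \text{stripes},$$

$$\mu_{1,2}(b)=\mu_s(b)+\frac{\epsilon_{1,2}}{\lambda}+O(b^4).$$

Both transitions are first order, and the two lines meet tangentially at $(\mu_c,0)$.

This sequence is complete among lattices with at most three pairs of critical wave vectors. That class includes every Bravais lattice whose shortest reciprocal vectors are critical. Within it, a non-triangular lattice has no cubic term and loses to the stripes as in Section 4.1.

The first transition is unchanged if arbitrary lattices are allowed. Each critical wave vector belongs to one regular hexagon, so (9) is a sum of terms (14) and positive cross terms. For $\epsilon\le\epsilon_1$ every term is nonnegative. Just above $\epsilon_1$, a hexagon can gain only a small energy, and only at an amplitude close to (17). The cross terms then exclude a second hexagon.

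Since $\Gamma>0$, the crystal has $\Phi\propto-\operatorname{sgn}(b)\sum_j\cos\mathbf k_j\cdot\mathbf x$. At its lattice sites, the modulation of the fermion bilinear opposes the uniform response to the field. The bilinear is the proxy for spin density in [10], so this state is the analog of the bubble lattice of [1]. The charge density is modulated through the sources (6).

## 5 Discussion and outlook

Near its critical point, the D3-D7' model prefers stripes at zero field and crystallizes first in any small nonzero field. The first-order line that ends at the critical point, bounding the homogeneous phase, belongs to the crystal and is invisible in a one-dimensional ansatz.

Our analysis does not cover states of large amplitude, or periods that diverge as the critical point is approached. Such states could lower the free energy further, but they cannot restore the stripes (13) as the ground state for $\epsilon<\epsilon_2$. We have bounded the coefficients in (17) and (18) rather than computed them.

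It would be useful to follow the two lines to larger fields. The magneto-transport computed in [11] uses stripes at $\mu=4$, outside our expansion, and the crystal may be preferred in part of that range. The same method could be applied at small fermion mass, which also breaks the symmetry that forbids the cubic term.

## A Bounding the radial profiles

### A.1 Approximate solutions

We compare the solutions of (8) with the fixed functions defined by

$$\frac{\tilde a}{\tilde a'}=u(1-2.8u^2+8u^3-0.4u^4),\qquad \tilde a(1)=1,$$

$$R\equiv\frac{\tilde\varphi}{\tilde a}=0.885-\frac{u^3}{1.9+1.6u^2+0.8u^4},$$

$$\frac u{\tilde\varphi_0}=0.435+0.875u^2+0.18\sqrt{2+30.5u^4}.$$

Their residuals are elementary functions:

$$r_a=\frac{\mathcal D\tilde a}{\tilde a}+\tfrac94k^2-4dk\,uR,\qquad r_\varphi=\frac{\mathcal D\tilde\varphi}{\tilde\varphi}+\tfrac94k^2+M-\frac{4dk\,u}R,$$

$$r_0=\frac{(\mathcal D+M)\tilde\varphi_0}{4d\,u}-1 .$$

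We also need the weight

$$Z(u)=\min_{u_*\in\{0,1\}}\ \max_{f\in\{\tilde a,\tilde\varphi\}}\ \frac1{whf^2}\left|\int_{u_*}^u\frac{f^2}{w}\,du\right| .$$

**Table 1.** The approximate profiles at $d=5.5$, $k=2.82$.

| $u$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 | 1 |
|---|---|---|---|---|---|---|---|---|---|---|
| $r_a$ | 0.98 | 0.05 | −0.70 | −0.72 | −0.07 | 0.52 | 0.49 | 0.07 | −0.27 | −0.17 |
| $r_\varphi$ | 0.91 | −0.15 | −1.10 | −1.19 | −0.14 | 1.23 | 1.66 | 0.43 | −1.52 | 1.17 |
| $100r_0$ | 0.3 | 0.1 | −0.2 | −0.2 | 0.0 | 0.1 | −0.3 | −0.7 | −0.7 | 0.1 |
| $100Z$ | 1.7 | 3.2 | 4.6 | 5.5 | 6.0 | 6.4 | 3.5 | 2.0 | 1.2 | 0.8 |
| $\tilde\varphi$ | 0.127 | 0.260 | 0.394 | 0.516 | 0.610 | 0.667 | 0.690 | 0.690 | 0.675 | 0.652 |
| $\tilde\beta$ | 0.319 | 0.640 | 0.970 | 1.318 | 1.695 | 2.112 | 2.578 | 3.101 | 3.683 | 4.322 |
| $\tilde s$ | 1.90 | 1.94 | 1.99 | 2.04 | 2.07 | 2.05 | 1.95 | 1.74 | 1.35 | 0 |
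| $\tilde\nu$ | 1.09 | 1.14 | 1.19 | 1.22 | 1.20 | 1.14 | 1.02 | 0.85 | 0.62 | 0 |
| $\tilde\beta_0$ | 0.699 | 0.728 | 0.784 | 0.875 | 1.010 | 1.189 | 1.413 | 1.680 | 1.988 | 2.336 |
| $\tilde s_0$ | 1.86 | 1.80 | 1.72 | 1.63 | 1.56 | 1.49 | 1.39 | 1.23 | 0.94 | 0 |

The extreme residuals occur between the nodes. We list them with their variation over the window (2):

- $r_a=1.25\pm0.13$ at $u\simeq0.04$, and $-0.82\pm0.18$ at $u\simeq0.35$;
- $r_\varphi=1.70\pm0.10$ at $u\simeq0.68$, and $-1.64\pm0.33$ at $u\simeq0.92$;
- $|r_\varphi-r_a|/u=1.70\pm0.23$ at $u\simeq0.68$;
- $r_0=-0.008\pm0.004$ at $u\simeq0.85$.

On the whole interval we thus have

$$-4u\le r_a,\quad |r_a|\le1.4,\quad |r_\varphi|\le2.1,\quad |r_\varphi-r_a|\le2u,\quad |r_0|\le0.013 . \tag{19}$$

The weight satisfies $4.2\,w^2h\,|R'/R|\,Z\le u$, which is tightest at $u=0.6$. Its integrals over $[0,\frac12]$ and $[\frac12,1]$ are each below $0.019$.

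### A.2 Error bounds

Write $a=U\tilde a$ and $\varphi=V\tilde\varphi$, and let $S=\max(\sup|U|,\sup|V|)$. Equations (8) become

$$\begin{aligned}(wh\tilde a^2U')'&=\frac{\tilde a^2}{w}\big[r_aU-4dk\,uR\,(V-U)\big],\\ (wh\tilde\varphi^2V')'&=\frac{\tilde\varphi^2}{w}\Big[r_\varphi V+\frac{4dk\,u}{R}(V-U)\Big].\end{aligned} \tag{20}$$

Both fluxes vanish at both ends. The couplings cancel in the sum of the equations, so the total flux $\mathcal F=wh(\tilde a^2U'+\tilde\varphi^2V')$ obeys

$$|\mathcal F|\le2.1\,S\,Z\,wh\,(\tilde a^2+\tilde\varphi^2).$$

Set $D=V-U$ and $Q=\tilde\varphi^2/(1+R^2)$. Eliminating $U'$ in favor of $\mathcal F$ and $D'$ gives

$$-\frac wQ\,(whQD')'+\big[4dk\,u(R+R^{-1})+r_a\big]D=-(r_\varphi-r_a)V+\frac{2R'}{R}\,\frac{w\mathcal F}{\tilde a^2+\tilde\varphi^2}.$$

By (19), the bracket is at least $120u$, and the right side is at most $3uS$ in magnitude. Multiply by $Q/w$ times the positive part of $\pm D-0.025S$ and integrate. There are no boundary terms, and we obtain $|D|\le0.025S$.

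Integrating (20) once then gives

$$|U'|\le2.42\,SZ,\qquad |V'|\le(2.1+1.57u/R)\,SZ .$$

Hence $|U-U(\frac12)|\le0.046S$ and $|V-U(\frac12)|\le0.071S$. In particular $U(\frac12)\ne0$, so the radial zero mode is unique. Normalizing $U(\frac12)=1$, we get $S\le1.077$, $U\ge0.95$ and $V\ge0.923$. Consequently

$$|U/V-1|\le0.0293,\qquad |U'/U|\le2.75Z,\qquad |V'/V|\le(2.5+1.9u/R)Z . \tag{21}$$

These bounds do not depend on the normalization, and we now reset it to $V(0.7)=1$.

The ratio $W=\varphi_0/\tilde\varphi_0$ satisfies

$$(wh\tilde\varphi_0^2W')'=\frac{\tilde\varphi_0^2}{w}\,4d\tilde\beta_0\big[(1+r_0)W-1\big].$$

The same argument gives $|W-1|\le0.014$. Integrating once gives $|W'|\le1.4Z_0$, where $Z_0$ is the weight $Z$ formed with $f=\tilde\varphi_0$. It obeys $\frac23w\sqrt h\,uZ_0\le0.052$.

Including the variation over (2), the exact quantities therefore lie in the following box around the approximate ones:

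- $\beta$ within $3.3\%$, $\beta_0$ within $1.5\%$, and $\rho,\tau,w$ within $0.4\%$;
- $s_0$ within $0.08$;
- $s$ and $\nu$ within the bound $\eta(u)$ of Table 2, which follows from (21);
- $|\ln V|\le0.03+\frac14\max(0,\,0.6-u)$.

### A.3 Evaluation and accuracy

Table 2 lists $L_3$ and $L_4$ on the approximate profiles. It also lists lower bounds $L_3^-$ and $L_4^-$ over the box, rounded down. The rows $\mathcal I_3$ and $\mathcal I_4$ are lower bounds on the full integrands of (11) and (10), with the least favorable weight at each point. Both integrands vanish at $u=0$.

**Table 2.** The integrands and their lower bounds.

| $u$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 | 1 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\eta$ | 0.05 | 0.06 | 0.09 | 0.13 | 0.18 | 0.25 | 0.20 | 0.16 | 0.11 | 0 |
| $L_3$ | 0 | 4 | 13 | 28 | 52 | 85 | 124 | 162 | 180 | 146 |
| $L_3^-$ | −8 | −4 | 4 | 18 | 40 | 72 | 112 | 145 | 155 | 115 |
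| $\mathcal I_3$ | −0.01 | −0.03 | 0.04 | 0.51 | 1.88 | 3.94 | 5.34 | 5.32 | 4.10 | 2.14 |
| $L_4$ | −5.4 | −5.4 | −2.7 | 3.9 | 14.7 | 27.6 | 37.8 | 36.3 | 7.9 | −73.2 |
| $L_4^-$ | −9 | −9 | −7 | −1 | 10 | 23 | 31 | 24 | −11 | −101 |
| $\mathcal I_4$ | −0.01 | −0.05 | −0.18 | −0.06 | 0.55 | 1.64 | 2.03 | 1.25 | −0.56 | −3.65 |

On the approximate profiles, Simpson's rule gives $2.97$ for the integral in (11) and $0.78$ for $\Lambda$. For the worst-case row $\mathcal I_3$, the Simpson and trapezoidal rules give $2.23$ and $2.22$. For $\mathcal I_4$ they give $0.31$ and $0.28$. This yields (12).

The inequalities (7), (10) and (11), and the argument of Section A.2, are analytic. The bounds of Section A.1 and the two final integrals are ordinary numerical evaluations of explicit functions, not interval-arithmetic certificates. The sign of $\Gamma$ is insensitive to the quadrature, since its integrand is positive apart from a negligible region near the boundary.
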